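\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ac}{\mathcal A_{\mathrm c}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\CIc}{C^\infty_{\mathrm c}}
\newcommand{\Diffb}{\mathrm{Diff}_{\mathrm b}}
\newcommand{\bhm}{\mathfrak m}
\newcommand{\bha}{\mathbf a}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\slD}{\slashed{\Delta}}
\newcommand{\slg}{\slashed{g}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
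\newcommand{\pfstep}[1]{\smallskip\noindent$\bullet$\ \textit{#1}}

\begin{document}

\title{Price's law from a single weighted estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L05, Secondary 83C57, 35B40, 35C20}

\begin{abstract}
We give a short proof of Hintz's sharp form of Price's law. On subextremal Kerr spacetimes, and on his class of stationary asymptotically flat spacetimes, a scalar wave with compactly supported data is an explicit tail plus a remainder which decays almost one power of time faster, uniformly from the event horizon to null infinity. In spherical symmetry, the same argument gives the $t^{-2l-3}$ tail of angular frequency $l$ together with its coefficient.

The only substantial input is one weighted spacetime $L^2$ estimate, which expresses the boundedness of the resolvent and also follows from local energy decay. A commutator identity turns it into a weak pointwise decay statement. We apply this statement to the difference between a repeated time integral of the wave and a Legendre function.
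\end{abstract}

\maketitle

\section{Introduction}\label{SI}

The exterior of a Schwarzschild black hole of mass $\bhm>0$ is $\R_t\times(2\bhm,\infty)_r\times\Sph^2_\omega$, with metric
\[
  g=-\mu\,dt^2+\mu^{-1}dr^2+r^2\slg,\qquad \mu=1-\frac{2\bhm}{r}.
\]
Let $\phi$ solve the wave equation with data $\phi_0,\phi_1\in\CIc((2\bhm,\infty)\times\Sph^2)$:
\begin{equation}\label{EqIVP}
  \Box_g\phi:=-|g|^{-1/2}\pa_a\bigl(|g|^{1/2}g^{ab}\pa_b\phi\bigr)=0,\qquad (\phi,\pa_t\phi)|_{t=0}=(\phi_0,\phi_1).
\end{equation}
Write $\cY_l$ for the spherical harmonics of degree $l$, and $\Pi_l$ for the orthogonal projection onto $\cY_l$. A function \emph{has frequencies $\geq l$} if $\Pi_0,\dots,\Pi_{l-1}$ annihilate it. Let $p_l(r)$ be the monic multiple of the Legendre polynomial $\mathsf P_l(r/\bhm-1)$. With $(-1)!!=1$, put
\begin{equation}\label{EqConst}
  c_l=(-1)^{l+1}\frac{2^{l+3}(l+1)!}{(2l-1)!!},\qquad
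  Y[v]=\frac{1}{2l+1}\,\Pi_l\int_{2\bhm}^\infty\mu^{-1}p_l(r)\,v(r,\cdot)\,r^2\,dr.
\end{equation}

\begin{thm}[Price's law on Schwarzschild]\label{ThmS}
Let $l\in\N_0$, and suppose that $\phi_0,\phi_1$ have frequencies $\geq l$. The following hold for all $\eps>0$ and $t\geq1$, uniformly on compact subsets of $(2\bhm,\infty)\times\Sph^2$.
\begin{enumerate}
\item We have $\phi=c_l\bhm\,p_l\,Y[\phi_1]\,t^{-2l-3}+\cO(t^{-2l-4+\eps})$. In particular, for arbitrary data,
\[
  \phi=c\,t^{-3}+\cO(t^{-4+\eps}),\qquad c=-\frac{2\bhm}{\pi}\int_{r>2\bhm}\mu^{-1}\phi_1\,r^2\,dr\,d\omega.
\]
\item If $\phi_1=0$, then $\phi=-(2l+3)c_l\bhm\,p_l\,Y[\phi_0]\,t^{-2l-4}+\cO(t^{-2l-5+\eps})$.
\end{enumerate}
The remainders keep their bounds under any number of derivatives $t\pa_t$, $\pa_x$. Each leading term vanishes identically only on a subspace of data of codimension $2l+1$.
\end{thm}

These rates were predicted by Price \cite{Price}; see also Leaver \cite{Leaver}. The upper bound $t^{-3}$ is due to Donninger--Schlag--Soffer \cite{DSS} and Tataru \cite{Tataru}, and the leading term for $l=0$ to Angelopoulos--Aretakis--Gajic \cite{AAG}. Hintz \cite[Theorem~1.1]{Hintz} obtained the remainder $t^{-4+\eps}$ and the sharp rates for all $l$. Leading terms for $l\geq1$ are also derived in \cite{AAGRN,MZS}. Our contribution is a shorter proof, which treats all $l$ at once and needs no symmetry when $l=0$.

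\subsection{Global asymptotics on Kerr spacetimes}

A subextremal Kerr metric has parameters $|\bha|<\bhm$ and an event horizon at $r_+=\bhm+\sqrt{\bhm^2-\bha^2}$. We regard it as a stationary metric on $\R_\tau\times X$, where $X=\{r\geq\bhm\}\subset\R^3$. The time function $\tau$, called $t_*$ in \cite{Hintz} and recalled in \S\ref{SK}, has level sets which cross the horizon and end at null infinity. Write
\[
  \Box_g=A+B\pa_\tau+C\pa_\tau^2,\qquad |dg|=|d\tau|\,|dg_X|,
\]
where $A,B,C$ are differential operators on $X$.

\begin{thm}[Price's law on Kerr; {\cite[Theorem~1.2]{Hintz}}]\label{ThmK}
Let $\Box_g\phi=0$ on a subextremal Kerr spacetime, with $(\phi,\pa_\tau\phi)|_{\tau=0}=(\phi_0,\phi_1)\in\CIc(X)^2$. Put
\begin{equation}\label{EqKConst}
  c=-\frac{2\bhm}{\pi}\int_{r>r_+}(B\phi_0+C\phi_1)\,|dg_X|.
\end{equation}
Then for every $\eps>0$ and every product $Z$ of $\tau\pa_\tau$, $r\pa_r$ and rotation vector fields,
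\begin{equation}\label{EqK}
  \Bigl|Z\Bigl(\phi-c\,\frac{\tau+r}{\tau^2(\tau+2r)^2}\Bigr)\Bigr|\lesssim\frac{\tau^{-3+\eps}}{\tau+r},\qquad \tau\geq1,\ x\in X.
\end{equation}
The radiation field $\lim_{r\to\infty}r\phi$ exists and equals $\frac14c\,\tau^{-2}+\cO(\tau^{-3+\eps})$. This remainder keeps its bound under $\tau\pa_\tau$ and rotations.
\end{thm}

Both theorems follow from Theorem~\ref{ThmMain}, which also covers the general metrics and the polynomially decaying sources of \cite{Hintz}. We do not discuss the supplements in \cite{Hintz} on potentials and on further terms of the expansion at null infinity.

The existing proofs are of two kinds. Hintz expands the resolvent at zero energy on a blown-up space, solves a model problem on the front face, and computes the inverse Fourier transform of the result. Millet \cite{Millet} extends this to the Teukolsky equation. In physical space, Angelopoulos--Aretakis--Gajic \cite{AAGKerr} and Ma--Zhang \cite{MZK} use hierarchies of weighted energy estimates for projections onto spherical harmonics, together with conservation laws. Luk--Oh \cite{LO} iterate between several spacetime regions using higher radiation fields, and their method also applies to dynamical and nonlinear problems.

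\subsection{Method of proof; related work}

Put $P=\Box_g$ and $T=\pa_\tau$. We start from the uniform resolvent bounds which \cite{Hintz} also takes from earlier literature, and retain only the spacetime estimate~\eqref{EqE} which they imply. Ignoring arbitrarily small losses in exponents, the argument for compactly supported data is as follows.
\begin{enumerate}
\item A source of size $\tau^{-1}r^{-3}$ produces a wave of size $\tau^{-1}r^{-1}$, and each $T$-derivative gains a power of $\tau$. The reason is the identity $[P,\tau T]=P-A+CT^2$, in which $A$ and $C$ gain the two powers of $r$ that \eqref{EqE} loses.
\item At late times $\phi=T^{l+2}\psi$, where $P\psi$ is compactly supported in time and equals a multiple of $\bhm r^{-2}Y(\omega)$ up to $\cO(r^{-3})$.
\item The flat wave $\Theta=r^{-1}\mathsf Q_l(1+\tau/r)Y$, cut off in time, has a source with the same leading term. By step (1), $\psi$ is a multiple of $\Theta$ up to $\cO(\tau^{-1}r^{-1})$. Hence the tail is a multiple of $T^{l+2}\Theta$.
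\item We sharpen the remainder by inverting $A$ where $r\lesssim\tau$, and by integrating in $r$ where $r\gtrsim\tau$.
\end{enumerate}

Most of these ideas have precedents. Time integrals were introduced in \cite{AAG}. The recursion which constructs them is also the one behind Hintz's resolvent expansion, and the logarithm in Lemma~\ref{LemmaInt} appears in \cite[\S\S3,~5]{Hintz}. The subtraction of a global tail function is due to Gajic \cite{Gajic}; see also Gautam \cite{Gautam}. Closest to steps (2)--(4) is the work of Gajic--Kehrberger \cite{GK}, who cancel a logarithm in a time integral against a Minkowskian solution and then apply elliptic estimates. Elliptic improvement of interior decay occurs earlier in \cite{Moschidis}, and a transport argument near null infinity is used in \cite{Hintz}. Commuting with $\tau T$ is the counterpart of the $\sigma\pa_\sigma$-regularity of the resolvent in \cite{HHV,Hintz}, and is related to the use of the scaling vector field in \cite{Tataru,MTT}.

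What we add is the observation that step (1) is the only decay result this scheme needs, even for the remainder in \eqref{EqK}. The invertibility of $A$ also follows from \eqref{EqE}. Thus we need no resolved space, model operator or oscillatory integral, and no resolvent estimate adapted to $l$. Nor do we need energy hierarchies, conserved charges at null infinity, or an analysis of mode coupling.

\subsection{Outline of the paper}
\begin{itemize}
\item In \S\ref{SA} we fix the class of metrics, state \eqref{EqE}, and deduce step (1) and the invertibility of $A$.
\item In \S\ref{SP} we prove the general theorem.
\item In \S\S\ref{SK}--\ref{SS} we specialize it to Kerr and Schwarzschild.
\item Appendix~\ref{SL} derives \eqref{EqE} from local energy decay. It is not used elsewhere.
\end{itemize}

\section{Stationary asymptotically flat spacetimes}\label{SA}

\subsection{The metric and the wave operator}

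Let $M=\R_\tau\times X$, where $X=\R^3$ or, for Kerr, $X=\{|x|\geq\bhm\}$. On $\R^3$, we let $r$ be a smooth positive radial function equal to $|x|$ for $|x|\geq1$. On Kerr, $r=|x|$, and smooth means smooth up to $r=\bhm$. Put $T=\pa_\tau$ and $D=x\cdot\pa_x$. Let $\Diffb^k$ be the space of operators $\sum_{|I|\leq k}a_I(x)(r\pa_x)^I$ whose coefficients are symbols of order $0$.

\begin{definition}[{\cite[\S2.1]{Hintz}}]\label{DefAF}
A Lorentzian metric $g$ on $M$ is \emph{stationary and asymptotically flat with mass $\bhm\in\R$} if $T$ is Killing, $d\tau$ is timelike, and for large $r$
\[
  g^{-1}=-2\pa_\tau\pa_r+\Bigl(1-\frac{2\bhm}{r}\Bigr)\pa_r^2+r^{-2}\slg^{-1}+r^{-2}e^{ab}\pa_a\pa_b.
\]
Here the indices refer to the coordinates $(\tau,x)$, and the $e^{ab}$ are smooth functions of $(r^{-1},\omega)$.
\end{definition}

In these coordinates $|g|=1+\cO(r^{-2})$. Hence $P:=\Box_g=A+BT+CT^2$, where
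\begin{equation}\label{EqOp}
  A\in\Delta+2\bhm r^{-3}D^2+r^{-4}\Diffb^2,\qquad B\in B_0+r^{-3}\Diffb^1,\qquad C\in r^{-2}\Diffb^0.
\end{equation}
Here $\Delta$ and $\slD$ are the nonnegative Laplacians on $\R^3$ and $\Sph^2$, and for large $r$
\[
  \Delta=r^{-2}\bigl(\slD-D(D+1)\bigr),\qquad B_0=2r^{-1}(D+1).
\]
The flat wave operator in retarded time is $P_0=\Delta+B_0T$. Note that $B_0$ annihilates $r^{-1}y(\omega)$ for every $y$. Functions given in polar coordinates, such as $r^sy(\omega)$, are always multiplied by a fixed radial cutoff which vanishes near the origin and equals $1$ for large $r$.

For small $\delta>0$, the function $\tilde\tau=\tau+\delta r$ has uniformly timelike differential. Thus the causal past of a point meets $\{\tau\geq\tau_0\}$ in a compact set. On Kerr, $r=\bhm$ is a spacelike future boundary and needs no boundary condition. So for every smooth $f$ vanishing for $\tau\ll0$, the equation $Pu=f$ has a unique smooth solution $u=P^{-1}f$ vanishing for $\tau\ll0$.

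\subsection{The weighted estimate}

Put
\[
  \|u\|_{k,\alpha}^2=\sum_{j+|I|\leq k}\int_M\bigl|r^\alpha T^j(r\pa_x)^Iu\bigr|^2\,\frac{dx}{r^3}\,d\tau.
\]
We write $\|u\|_{k,\alpha;L}$ if the integral is restricted to $\tau\leq L$. Our hypothesis on $g$ is that for all $\alpha\in(0,1)$ and $k\in\N_0$ there is $k'$ with
\begin{equation}\label{EqE}\tag{E}
  \|P^{-1}f\|_{k,\alpha}\lesssim\|f\|_{k',\alpha+2},\qquad f\in\CIc(M).
\end{equation}
Let $f$ be any smooth function vanishing for $\tau\ll0$. Cut it off in $L<\tau<L+1$ and at $r\sim R$, and let $R\to\infty$. By causality and Fatou's lemma, \eqref{EqE} gives
\begin{equation}\label{EqEL}
  \|P^{-1}f\|_{k,\alpha;L}\lesssim\|f\|_{k',\alpha+2;L+1}\qquad\text{uniformly in }L.
\end{equation}

To verify \eqref{EqE}, let $\hat P(\sigma)=A-i\sigma B-\sigma^2C$. Let $H^{k,\alpha}$ consist of the functions $u$ on $X$ with $r^\alpha\Diffb^ku\subset L^2(r^{-3}dx)$. A metric on $\R\times\R^3$ as in Definition~\ref{DefAF} is \emph{spectrally admissible} \cite[\S2.2]{Hintz} if two conditions hold. First, for $\Im\sigma\geq0$, no nonzero $u\in\ker\hat P(\sigma)$ is $\cO(r^{-1})$ together with all its $r\pa_x$-derivatives. Second, a high energy estimate holds, of which we need only the consequence $\|u\|_{H^{k,\alpha}}\lesssim|\sigma|^N\|\hat P(\sigma)u\|_{H^{k,\alpha+1}}$ for $0\leq\Im\sigma\leq\Gamma$ and $|\Re\sigma|\gg1$.\footnote{We read the definition as it is used in \cite{Hintz}. There the contour is shifted from large $\Im\sigma$, so $\Gamma$ is arbitrary; and Vasy's theorems are applied, so $\hat P(\sigma)$ is understood to be elliptic on $\R^3$.} The following is the only substantial result we quote.

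\begin{thm}[Resolvent bounds \cite{VasyLAP,VasyLow,HHV,Millet}]\label{ThmRes}
Let $g$ be spectrally admissible or a subextremal Kerr metric. Let $k\geq2$ and $\alpha\in(0,1)$. For $\Im\sigma>0$ and $v\in\CIc(X)$, the equation $\hat P(\sigma)u=v$ has a unique solution $u\in H^{k,\alpha}$, which is holomorphic in $\sigma$. For every $\Gamma>0$ there is $N$ such that
\begin{equation}\label{EqRes}
  \|\hat P(\sigma)^{-1}v\|_{H^{k,\alpha}}\lesssim(1+|\sigma|)^N\|v\|_{H^{k,\alpha+2}},\qquad 0<\Im\sigma\leq\Gamma.
\end{equation}
\end{thm}

In these references, $H^{k,\alpha}$ is the b-Sobolev space $H_{\mathrm b}^{k,\alpha-3/2}$. For small $\sigma$, the bound is \cite[Theorem~1.1 and Remark~1.2]{VasyLow}, in the general form of \S2 there. For bounded nonzero $\sigma$ it is \cite[Theorem~1.1]{VasyLAP}. The versions for Kerr are in \cite[\S4]{HHV} for small $\bha$, and in \cite[\S\S6--7]{Millet}, with spin $0$, for all $|\bha|<\bhm$. They rest on mode stability \cite{Whiting,SR} and on estimates at the horizon and the trapped set \cite{VasyKdS,Dyatlov}. Changing $\tau$ by a symbol of order $0$ affects only $N$. We use no regularity or expansion of the resolvent on the real axis.

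\begin{cor}\label{CorE}
The metrics of Theorem~\ref{ThmRes} satisfy \eqref{EqE}.
\end{cor}
\begin{proof}
Let $\hat f(\sigma)=\int e^{i\sigma\tau}f\,d\tau$. The function
\[
  u=\frac1{2\pi}\int_{\Im\sigma=\gamma}e^{-i\sigma\tau}\hat P(\sigma)^{-1}\hat f(\sigma)\,d\sigma
\]
solves $Pu=f$ and does not depend on $\gamma>0$. Since $e^{-\gamma\tilde\tau}u\in H^\infty(M)$ for every $\gamma>0$, the energy inequality on the level sets of $\tilde\tau$ shows that $u=0$ for $\tilde\tau\ll0$. Hence $u=P^{-1}f$. Plancherel's theorem and \eqref{EqRes} give $\|e^{-\gamma\tau}u\|_{k,\alpha}\lesssim\|e^{-\gamma\tau}f\|_{k',\alpha+2}$ uniformly for $\gamma\leq1$. Let $\gamma\to0$.
\end{proof}

From here to the end of \S\ref{SP}, we assume only Definition~\ref{DefAF} and \eqref{EqE}.

\subsection{Weak pointwise decay}

\begin{definition}
The space $\cA^\alpha$ consists of the smooth functions $u$ on $X$ with $|(r\pa_x)^Iu|\lesssim r^{-\alpha+\eps}$ for all $I$ and all $\eps>0$. We put $\Ac^\alpha=\CIc(\R_\tau;\cA^\alpha)$. The space $S^{\beta,\alpha}$ consists of the smooth functions $u$ on $M$ which vanish for $\tau\ll0$ and satisfy
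\[
  |T^j(r\pa_x)^Iu|\lesssim(1+|\tau|)^{-\beta-j+\eps}\,r^{-\alpha+\eps}\qquad\text{for all }j,\ I\text{ and }\eps>0.
\]
\end{definition}

Thus $\cA^\alpha$ is a Fr\'echet space which contains $r^{-\alpha}\log r$. We have $TS^{\beta,\alpha}\subset S^{\beta+1,\alpha}$, and $\Ac^\alpha\subset S^{\beta,\alpha}$ for every $\beta$. For fixed $u$, the set of $(\beta,\alpha)$ with $u\in S^{\beta,\alpha}$ is closed and convex.

\begin{prop}\label{PropDecay}
Let $\kappa\in(0,1]$. If $f\in S^{1,\kappa+2}$, then $P^{-1}f\in S^{1,\kappa}$.
\end{prop}
\begin{proof}
Put $F=\int_{-\infty}^\tau f\in S^{0,\kappa+2}$ and $u=P^{-1}F$. Since $P^{-1}f=Tu$, it suffices to show that $u\in S^{0,\kappa}$.

Let $W^\alpha$ consist of the smooth $v$ which vanish for $\tau\ll0$ and satisfy $\|v\|_{k,\alpha-\eps;L}=\cO(L^{1/2+\eps})$ as $L\to\infty$, for all $k$ and $\eps>0$. Put $\Lambda=\tau T$. Sobolev embedding on the sets $\{\tau\sim L,\ r\sim R\}$, rescaled to unit size, shows that
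\[
  v\in S^{0,\alpha}\iff\Lambda^jv\in W^\alpha\ \text{ for all }j.
\]
By \eqref{EqEL}, $P^{-1}$ maps $W^{\kappa+2}$ to $W^\kappa$. In particular, $u\in W^\kappa$.

The relations $(\Lambda+1)T=T\Lambda$ and $(\Lambda+1)T^2=T^2(\Lambda-1)$ give
\[
  P\Lambda^ju=(\Lambda+1)^jF+A\bigl(\Lambda^j-(\Lambda+1)^j\bigr)u+CT^2\bigl(\Lambda^j-(\Lambda-1)^j\bigr)u.
\]
The two polynomials in $\Lambda$ acting on $u$ have degree $j-1$, and both $A$ and $CT^2$ map $W^\kappa$ to $W^{\kappa+2}$. By induction on $j$, the right side lies in $W^{\kappa+2}$, and so $\Lambda^ju\in W^\kappa$.
\end{proof}

\subsection{The stationary operator}\label{SsZero}

Fix $l\in\N_0$. \emph{If $l\geq1$, we assume until the end of \S\ref{SP} that $g$ is invariant under rotations of $x$, and that all functions have frequencies $\geq l$.} Nothing is assumed if $l=0$. Fix also $\eta\in\CIc((1,2))$ with $\int\eta=1$, and put $\chi(\tau)=\int_{-\infty}^\tau\eta$.

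We use a classical fact about the Euclidean Laplacian (see \cite{McOwen}). For $\alpha\in\R$ and $v\in\cA^{\alpha+2}$, there is $u\in\cA^\alpha$ with $\Delta u=v$ for large $r$. One obtains $u$ from the Newton potential by removing finitely many terms of the Legendre expansion of its kernel. We call $u$ a \emph{flat solution}.

\begin{lemma}\label{LemmaHarm}
Let $\beta\leq\alpha\leq\beta+1$, $u\in\cA^\beta$ and $Au\in\cA^{\alpha+2}$. If $[\beta,\alpha)$ contains an integer $d$, then modulo $\cA^\alpha$, $u$ is a homogeneous harmonic function of degree $-d$. Otherwise $u\in\cA^\alpha$.
\end{lemma}
\begin{proof}
By \eqref{EqOp}, $\Delta u\in\cA^{\alpha+2}$. After subtracting a flat solution, $u$ is harmonic for large $r$. It is then a convergent sum of terms in $r^j\cY_j$ and $r^{-j-1}\cY_j$. The terms of degree $>-\beta$ vanish, and those of degree $\leq-\alpha$ sum to an element of $\cA^\alpha$.
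\end{proof}

\begin{prop}\label{PropA}
For $-l<\alpha\leq l+1$, the map $A\colon\cA^\alpha\to\cA^{\alpha+2}$ has a continuous inverse.
\end{prop}
\begin{proof}
By the open mapping theorem, it suffices to prove bijectivity. A nonzero homogeneous harmonic function with frequencies $\geq l$ has degree $\geq l$ or $\leq-l-1$. So if $\alpha,\beta\in(-l,l+1]$, repeated use of Lemma~\ref{LemmaHarm} shows that $u\in\cA^\beta$ and $Au\in\cA^{\alpha+2}$ imply $u\in\cA^\alpha$. Moreover, subtracting a flat solution improves the decay of the right side of $Au=v$ by one order. These two facts reduce the claim to the case $\alpha=1$.

Suppose that $u\in\cA^1$ and $Au=0$. By Lemma~\ref{LemmaHarm}, $u\in r^{-1}\cY_0+\cA^2$, and so $Bu\in\cA^3$. Hence $P(\chi u)=\eta Bu+\eta'Cu\in\Ac^3$. Proposition~\ref{PropDecay} gives $\chi u\in S^{1,1}$, which forces $u=0$.

Given $v\in\cA^3$, put
\[
  U=P^{-1}(\chi v),\qquad u_L=L^{-1}\int\eta(\tau/L)\,U\,d\tau,\qquad L\geq2.
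\]
By \eqref{EqEL}, $\|U\|_{k,1-\eps;2L}\lesssim L^{1/2}$. Cauchy--Schwarz and Sobolev embedding show that the $u_L$ are bounded in $\cA^1$. Integration by parts in $\tau$ gives $Au_L=v+\cO(L^{-1})$ locally uniformly. By Arzel\`a--Ascoli, a subsequence converges locally in $C^\infty$ to some $u\in\cA^1$ with $Au=v$.
\end{proof}

For $Y\in\cY_l$ we have $A(r^lY)\in\cA^{3-l}$. Hence there is a unique $h_Y$ with
\begin{equation}\label{Eqh}
  Ah_Y=0,\qquad h_Y-r^lY\in\cA^{1-l}.
\end{equation}
If $l=0$, then $h_Y$ is the constant $Y$.

\section{Price's law with its leading term}\label{SP}

Let $X_+=X$ if $X=\R^3$, and let $X_+=\{r>r_+\}$ on Kerr. Put
\[
  q=\frac{\tau+r}{\tau^{l+2}(\tau+2r)^{l+2}}.
\]

\begin{thm}\label{ThmMain}
Let $g$ be stationary and asymptotically flat with mass $\bhm$. Assume \eqref{EqE} and the convention on $l$ of \S\ref{SsZero}. Let $\kappa\in(0,1]$ and $f\in\Ac^{l+4+\kappa}$, and define $Y\in\cY_l$ by
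\begin{equation}\label{EqY}
  (2l+1)\int_{\Sph^2}YY'\,d\omega=\int_{\R\times X_+}f\,h_{Y'}\,|dg|\qquad\text{for all }Y'\in\cY_l.
\end{equation}
Then $\phi=P^{-1}f$ satisfies, for every $\eps>0$ and every product $Z$ of $\tau T$ and the $r\pa_{x^j}$,
\begin{equation}\label{EqMain}
  \bigl|Z(\phi-c_l\bhm\,h_Yq)\bigr|\lesssim\tau^{-\kappa+\eps}\,r^lq,\qquad \tau\geq1,\ x\in X.
\end{equation}
The radiation field $\lim_{r\to\infty}r\phi$ exists and equals $2^{-l-2}c_l\bhm Y\tau^{-l-2}+\cO(\tau^{-l-2-\kappa+\eps})$. This remainder keeps its bound under $\tau T$ and rotations.
\end{thm}

For $l=0$, the coefficient of $q$ is the constant $-\frac{2\bhm}{\pi}\int_{\R\times X_+}f\,|dg|$.

\subsection{Time integrals}

Any $f\in\Ac^\alpha$ has the form $\eta\int f\,d\tau+T\tilde f$ with $\tilde f\in\Ac^\alpha$. Iterating this, we write the source in Theorem~\ref{ThmMain} as
\begin{equation}\label{Eqf}
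  f=\sum_{k=0}^{l+1}\eta^{(k)}f_k+T^{l+2}\tilde f,\qquad f_k\in\cA^{l+4+\kappa},\quad \tilde f\in\Ac^{l+4+\kappa},\quad f_0=\int f\,d\tau.
\end{equation}

\begin{lemma}\label{LemmaInt}
Put $u_{-1}=u_{-2}=0$ and $b=2\bhm/(2l-1)!!$. There are $u_0,\dots,u_{l+1}\in\cA^1$ with
\begin{equation}\label{EqRec}
  Au_k+Bu_{k-1}+Cu_{k-2}=f_k,
\end{equation}
and $u_{l+1}\in r^{-1}(bY\log r+y)+\cA^{1+\kappa}$ for some $y\in C^\infty(\Sph^2)$.
\end{lemma}
\begin{proof}
Let $u_0=A^{-1}f_0\in\cA^{l+1}$. By Lemma~\ref{LemmaHarm}, $u_0\in r^{-l-1}Y+\cA^{l+2}$ for some $Y\in\cY_l$. Since $A=-|g|^{-1/2}\pa_i|g|^{1/2}g^{ij}\pa_j$, with spatial indices, Green's formula gives
\[
  \int_{X_+}f_0h_{Y'}\,|dg_X|=\lim_{r\to\infty}r^2\int_{\Sph^2}(u_0\pa_rh_{Y'}-h_{Y'}\pa_ru_0)\,d\omega=(2l+1)\int_{\Sph^2}YY'\,d\omega.
\]
(On Kerr the horizon contributes nothing; see \S\ref{SK}.) So $Y$ is given by \eqref{EqY}.

Put $a_0=1$, and $a_k=0$ for $k<0$ and for $k=l+1$. Define $a_1,\dots,a_l$ by
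\begin{equation}\label{Eqa}
  k(2l+1-k)\,a_k=2(l+1-k)\,a_{k-1}.
\end{equation}
Then \eqref{Eqa} holds for all $k\leq l+1$, and $a_l=1/(2l-1)!!$. Write $s=k-l-1$. We construct $u_k$ and $y_k\in C^\infty(\Sph^2)$ inductively, starting from $y_{-1}=0$, so that
\begin{equation}\label{Eqv}
  u_k-v_k\in\cA^{1+\kappa-s},\qquad v_k:=a_kr^sY+r^{s-1}\bigl(2\bhm a_{k-1}Y\log r+y_k\bigr).
\end{equation}
The case $k=l+1$ is the assertion of the lemma.

Compute $Av_k+Bv_{k-1}$ from \eqref{EqOp}, noting that $l(l+1)-s(s+1)=k(2l+1-k)$. The coefficients of $r^{s-2}$ and $r^{s-3}\log r$ vanish by \eqref{Eqa} for $k$ and $k-1$, respectively. Modulo $\cA^{4-s}$, what remains is $r^{s-3}$ times
\begin{equation}\label{Eqy}
  \bigl(\slD-s(s-1)\bigr)y_k+2(s-1)y_{k-1}+2\bhm\bigl(s^2a_k-(2s-1)a_{k-1}+2a_{k-2}\bigr)Y.
\end{equation}
In each case we can choose $y_k$ so that this vanishes.
\begin{itemize}
\item If $k=0$, then $s(s-1)=(l+1)(l+2)$, and the solutions are $y_0\in(l+1)\bhm Y+\cY_{l+1}$.
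\item If $k=1$, then $s(s-1)=l(l+1)$. The $\cY_l$-component of the remaining terms is
\[
  2\bhm\bigl(-(l+1)^2+l^2a_1+2l+1\bigr)Y.
\]
This is zero, because $a_1=1$ unless $l=0$. So a solution $y_1$ exists.
\item If $2\leq k\leq l+1$, then $s(s-1)<l(l+1)$, so $\slD-s(s-1)$ is invertible on frequencies $\geq l$.
\end{itemize}
With this choice, the inductive hypothesis gives
\[
  e_k:=f_k-Av_k-Bu_{k-1}-Cu_{k-2}\in\cA^{3+\kappa-s},
\]
and $u_k=v_k+A^{-1}e_k\in\cA^1$ solves \eqref{EqRec}. For $k\geq2$ we have $1+\kappa-s\leq l+1$, so \eqref{Eqv} follows from Proposition~\ref{PropA}. For $k=0,1$ we already know that $u_k-v_k\in\cA^{1-s}$, by the first paragraph and by Proposition~\ref{PropA}, respectively. Lemma~\ref{LemmaHarm} then gives $u_k-v_k\in r^{s-1}\cY_{l+1-k}+\cA^{1+\kappa-s}$. We absorb the first term into $y_k$, which does not change \eqref{Eqy}.
\end{proof}

\subsection{Asymptotics of waves}

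\begin{proof}[Proof of Theorem~\ref{ThmMain}]
By \eqref{Eqf} and \eqref{EqRec},
\begin{equation}\label{Eqpsi}
  \phi=\sum_{k=0}^{l+1}\eta^{(k)}u_k+T^{l+2}\psi,\qquad \psi:=P^{-1}\bigl(\tilde f-\eta(Bu_{l+1}+Cu_l)-\eta'Cu_{l+1}\bigr).
\end{equation}
Since $B_0(r^{-1}\log r)=2r^{-2}$, Lemma~\ref{LemmaInt} gives
\begin{equation}\label{EqPpsi}
  P\psi\in-2b\,\eta\,r^{-2}Y+\Ac^{2+\kappa}.
\end{equation}

\pfstep{Subtracting a flat wave.} The Legendre function of the second kind, $\mathsf Q_l(z)$, equals $\frac12\mathsf P_l(z)\log\frac{z+1}{z-1}$ plus a polynomial, and it is analytic and vanishes at $z=\infty$. Put
\[
  \Theta=r^{-1}\mathsf Q_l(1+\tau/r)\,Y,\qquad\tau>0.
\]
Legendre's equation says that $P_0\Theta=0$ for large $r$. For $0<\theta\leq1$, the function $\mathsf Q_l(1+\xi)$ and its $\xi\pa_\xi$-derivatives are $\cO(\xi^{-\theta})$ on $(0,\infty)$. Hence $\chi\Theta\in S^{1,0}\cap S^{0,1}$, and \eqref{EqOp} gives $(P-P_0)(\chi\Theta)\in S^{1,3}$. On the support of $\eta$ we have $\Theta\in r^{-1}(\frac12\log(r/\tau)+\mathrm{const})Y+\cA^2$, and so $\eta B_0\Theta\in\eta r^{-2}Y+\Ac^3$. Therefore
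\[
  P(\chi\Theta)\in\eta\,r^{-2}Y+S^{1,3}.
\]
Together with \eqref{EqPpsi}, this shows that $P(\psi+2b\chi\Theta)\in S^{1,\kappa+2}$. By Proposition~\ref{PropDecay},
\begin{equation}\label{EqKey}
  \psi+2b\chi\Theta\in S^{1,\kappa}.
\end{equation}

Differentiating Legendre's equation $l$ times shows that $(z^2-1)^{l+1}\mathsf Q_l^{(l+1)}$ is constant. The singularity $-\frac12\log(z-1)$ of $\mathsf Q_l$ identifies the constant as $(-1)^{l+1}2^ll!$. For $z=1+\tau/r$ we have $z^2-1=\tau(\tau+2r)/r^2$, and thus
\[
  T^{l+2}\Theta=(-1)^l2^{l+1}(l+1)!\,r^lYq,\qquad -2b\,T^{l+2}\Theta=c_l\bhm\,r^lYq.
\]
From now on, we restrict all functions and spaces to $\tau\geq1$. By \eqref{Eqh}, $(h_Y-r^lY)q\in S^{l+3,1}$. Applying $T^{l+2}$ to \eqref{EqKey} and using \eqref{Eqpsi}, we obtain
\begin{equation}\label{Eqw}
  w:=\phi-c_l\bhm\,h_Yq\in S^{l+3,\kappa}.
\end{equation}
This is \eqref{EqMain} in the region $r\sim\tau$.

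\pfstep{The equation for $w$.} We have $Ph_Y=0$, so
\[
  P(h_Yq)=[P-P_0,q]h_Y+[P_0,q](h_Y-r^lY)+[P_0,q](r^lY).
\]
The last term vanishes for large $r$, since $P_0$ annihilates both $r^lY$ and $T^{l+2}\Theta$ there. Now $Tq$ and $\pa_xq$ are $\cO(\tau^{-1}q)$. On stationary functions, the commutators $[P_0,q]$ and $[P-P_0,q]$ therefore act as first order operators in $r\pa_x$ with coefficients $\cO(r^{-1}\tau^{-1}q)$ and $\cO(r^{-2}\tau^{-1}q)$, respectively. All these bounds persist under $Z$. Hence $ZP(h_Yq)=\cO(r^{l-2+\eps}\tau^{-l-3}(\tau+r)^{-l-1})$. With $n=l+3+\kappa$, it follows that
\begin{equation}\label{EqPw}
  Pw\in S^{n-\alpha,\alpha+2}\qquad\text{for }-l\leq\alpha\leq\kappa.
\end{equation}

\pfstep{The region $r\lesssim\tau$.} Suppose that $w\in S^{n-\alpha,\alpha}$ for some $\alpha\in(-l,\kappa]$; by \eqref{Eqw}, this holds for $\alpha=\kappa$. The function
\[
  BTw+CT^2w=Pw-Aw
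\]
lies in $S^{n-\alpha+1,\alpha+1}$ by its first expression, and in $S^{n-\alpha,\alpha+2}$ by its second. Let $\alpha'\in[\alpha-1,\alpha]$ with $\alpha'>-l$. By convexity, this function lies in $S^{n-\alpha',\alpha'+2}$, and by \eqref{EqPw}, so does $Aw$. Applying Proposition~\ref{PropA} to $T^jw(\tau,\cdot)$ for each $\tau$ and $j$, we get $w\in S^{n-\alpha',\alpha'}$.

Every $\alpha'\in(-l,\kappa]$ is reached after finitely many such steps. Hence $w\in S^{n+l,-l}$. This is \eqref{EqMain} for $r\lesssim\tau$, where $q\sim\tau^{-2l-3}$.

\pfstep{The region $r\gtrsim\tau$.} For large $r$, \eqref{Eqw} and \eqref{EqPw} give
\[
  2TD(rw)=r^2B_0Tw=r^2\bigl(Pw-Aw-(B-B_0)Tw-CT^2w\bigr)\in S^{l+3,\kappa}.
\]
Since $D(rw)\to0$ as $\tau\to\infty$ for fixed $x$, integration from $\tau=\infty$ yields $D(rw)\in S^{l+2,\kappa}$. In this region it suffices to consider products $Z$ of $\tau T$, $D$ and rotations, which commute with $D=r\pa_r$. Thus
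\[
  |\pa_rZ(rw)|\lesssim\tau^{-l-2+\eps}r^{-1-\kappa+\eps}.
\]
Take $\eps<\kappa$ and integrate outwards from $r\sim\tau$, where \eqref{Eqw} applies. We find that $|Z(rw)|\lesssim\tau^{-l-2-\kappa+2\eps}$, and that $Z(rw)$ converges locally uniformly as $r\to\infty$. In this region $r^lq\sim r^{-1}\tau^{-l-2}$, and $rh_Yq\to2^{-l-2}Y\tau^{-l-2}$ as $r\to\infty$. This proves \eqref{EqMain} and the statement on the radiation field.
\end{proof}

\begin{cor}\label{CorIVP}
Suppose that $P\phi=0$ for $\tau\geq0$, with $(\phi,T\phi)|_{\tau=0}=(\phi_0,\phi_1)\in\CIc(X)^2$. Then the conclusions of Theorem~\ref{ThmMain} hold with $\kappa=1$, and with $\int_{X_+}(B\phi_0+C\phi_1)h_{Y'}\,|dg_X|$ on the right side of \eqref{EqY}.
\end{cor}
\begin{proof}
Put $\chi_\delta(\tau)=\chi(\tau/\delta)$. For small $\delta>0$, finite speed of propagation gives $f:=P(\chi_\delta\phi)\in\CIc(M)$, so the theorem applies to $\chi_\delta\phi$. Its leading term cannot depend on $\delta$. As $\delta\to0$,
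\[
  \int f\,d\tau=\int\chi_\delta'\,(B\phi+CT\phi)\,d\tau\longrightarrow B\phi_0+C\phi_1.\qedhere
\]
\end{proof}

\section{Subextremal Kerr spacetimes}\label{SK}

Put $\Delta_r=r^2-2\bhm r+\bha^2$ and $\varrho^2=r^2+\bha^2\cos^2\theta$. In Boyer--Lindquist coordinates,
\[
  \varrho^2g^{-1}=-\Delta_r^{-1}\bigl((r^2+\bha^2)\pa_t+\bha\pa_\varphi\bigr)^2+\Delta_r\pa_r^2+\slg^{-1}+2\bha\,\pa_t\pa_\varphi+\bha^2\sin^2\theta\,\pa_t^2.
\]
As in \cite[\S4.1]{Hintz}, set $\tau=t+H(r)$ and $\varphi_*=\varphi+G(r)$. For $r\leq3\bhm$ we require that $G'=\bha/\Delta_r$ and that $H'-(r^2+\bha^2)/\Delta_r$ be smooth on $[\bhm,3\bhm]$. For large $r$ we require
\[
  G'=0,\qquad H'=-\frac{r^2+\bha^2}{\Delta_r}+\frac{\bhm^2}{r^2+\bha^2}.
\]
Finally, $d\tau$ must be timelike, that is,
\[
  \varrho^2g^{\tau\tau}=\Delta_r(H')^2-\frac{(r^2+\bha^2)^2}{\Delta_r}+\bha^2\sin^2\theta<0.
\]
This holds for large $r$, and it holds everywhere for the choice $H'=(r^2+\bha^2)/\Delta_r-1$. The condition is convex in $H'$ for $r>r_+$, so the two choices can be interpolated.

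\begin{proof}[Proof of Theorem~\ref{ThmK}]
The change of coordinates replaces $\pa_r$ by $\pa_r+H'T+G'\pa_{\varphi_*}$. The poles at $\Delta_r=0$ cancel, so $g$ extends smoothly to $r\geq\bhm$. The hypersurface $r=\bhm$ is spacelike because $\Delta_r<0$ there. For large $r$,
\[
  \varrho^2g^{-1}=-2\bigl(r^2+\cO(1)\bigr)T\pa_r+\Delta_r\pa_r^2+\slg^{-1}+\cO(1)T^2-\frac{4\bhm\bha r}{\Delta_r}T\pa_{\varphi_*}-\frac{\bha^2}{\Delta_r}\pa_{\varphi_*}^2,
\]
where the $\cO(1)$ terms are smooth in $(r^{-1},\omega)$. Thus Definition~\ref{DefAF} is satisfied, and \eqref{EqE} holds by Corollary~\ref{CorE}.

It remains to check the horizon term in Green's formula in Lemma~\ref{LemmaInt}. We have $|dg_X|=\varrho^2\,dr\,d\omega$, and at $r=r_+$ the spatial part of $\varrho^2g^{-1}(dr,\cdot)$ is $\bha\pa_{\varphi_*}$. So this term is
\[
  \bha\int_{r=r_+}\bigl(h_{Y'}\pa_{\varphi_*}u_0-u_0\pa_{\varphi_*}h_{Y'}\bigr)\,d\omega.
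\]
It vanishes for $l=0$, since $h_{Y'}$ is then constant. It vanishes for $l\geq1$, since then $\bha=0$.

Now apply Corollary~\ref{CorIVP} with $l=0$. As $c_0=-8$, the coefficient $c_0\bhm Y$ is \eqref{EqKConst}, and \eqref{EqMain} is \eqref{EqK}.
\end{proof}

\section{All angular frequencies on Schwarzschild spacetimes}\label{SS}

\begin{proof}[Proof of Theorem~\ref{ThmS}]
For $\bha=0$ we have $A=-r^{-2}\pa_r(r^2-2\bhm r)\pa_r+r^{-2}\slD$. On angular frequency $l$, the equation $Ah=0$ is Legendre's equation in $r/\bhm-1$. Hence $h_Y=p_lY$.

Let $\phi$ solve \eqref{EqIVP}, and put $\chi_\delta(t)=\chi(t/\delta)$. The source $f=P(\chi_\delta\phi)$ has compact support in $r>2\bhm$, and $P^{-1}f=\chi_\delta\phi$ in the exterior region. As $\delta\to0$,
\[
  \int f\,d\tau=\int f\,dt=\mu^{-1}\int\chi_\delta'\,\pa_t\phi\,dt\longrightarrow\mu^{-1}\phi_1.
\]
As in Corollary~\ref{CorIVP}, we conclude that \eqref{EqMain} holds with $\kappa=1$ and $Y=Y[\phi_1]$. On compact spatial sets, $\tau-t$ is a smooth function of $r$, and so $q=t^{-2l-3}+\cO(t^{-2l-4})$. This expansion may be differentiated by $t\pa_t$ and $\pa_x$. This proves part (1).

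If $\phi_1=0$, then $\phi=\pa_t\tilde\phi$, where $\tilde\phi$ is the solution with data $(0,\phi_0)$. Part (2) follows by differentiating part (1) for $\tilde\phi$. Finally, $p_l>0$ on $(2\bhm,\infty)$, so $v\mapsto Y[v]$ maps onto $\cY_l$. Its kernel therefore has codimension $2l+1$.
\end{proof}

\appendix
\section{The weighted estimate from local energy decay}\label{SL}

We show that Theorem~\ref{ThmMain} also holds under a hypothesis of the kind used in \cite{Tataru,MTT}, without any resolvent estimate. The tool is the $r^p$ multiplier of Dafermos--Rodnianski \cite{DR}. Write $\|u\|_\alpha=\|u\|_{0,\alpha}$ and $\pa=(T,\pa_x)$, and let $\Omega$ denote the rotation vector fields.

\begin{prop}
Let $g$ be as in Definition~\ref{DefAF}. Suppose that for all $\delta>0$ and $k$ there is $k'$ such that $\phi=P^{-1}f$ satisfies
\begin{equation}\label{EqLED}
  \|\phi\|_{-\delta}+\sum_{1\leq|I|\leq k}\|\pa^I\phi\|_{1-\delta}\lesssim\sum_{|I|\leq k'}\|\pa^If\|_{2+\delta},\qquad f\in\CIc(M).
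\end{equation}
Then \eqref{EqE} holds.
\end{prop}
\begin{proof}
Fix $\alpha\in(0,1)$ and put $\delta=\min(\alpha,1-\alpha)$. Call a quantity \emph{controlled} if it is $\lesssim\|f\|_{k',\alpha+2}$ for some $k'$. As for \eqref{EqEL}, the estimate \eqref{EqLED} extends to smooth sources vanishing for $\tau\ll0$. Repeated commutators of $P$ with $\Omega$ have the form $\cO(r^{-2})\pa^2+\cO(r^{-3})\pa$. By induction on $|J|$, the norms $\|\Omega^J\phi\|_{-\delta}$ and $\|\pa^I\Omega^J\phi\|_{1-\delta}$, $|I|\geq1$, are therefore controlled. This settles the region of bounded $r$.

Let $\psi=r\zeta\phi$, where $\zeta(r)$ is a cutoff to a sufficiently small neighborhood of infinity. Let $Z$ denote any product of $T$, $\pa_r$ and $\Omega$. Up to controlled terms supported in bounded $r$,
\begin{equation}\label{EqRad}
  (2T-\mu\pa_r)\pa_r\psi+r^{-2}\slD\psi=r\zeta f+\zeta\bigl(\cO(r^{-1})\pa^2\phi+\cO(r^{-1})\pa\phi\bigr),\qquad\mu=1-\frac{2\bhm}{r}.
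\end{equation}

Suppose that $u$ vanishes for $\tau\ll0$ and outside the support of $\zeta$. Put $u'=\pa_ru$ and $F=(2T-\mu\pa_r)u'+\lambda r^{-2}\slD u$. After integration over $\Sph^2$,
\begin{align*}
  2\Re(r^pF\bar u')&=T\bigl(2r^p|u'|^2\bigr)+\pa_r\bigl(\lambda r^{p-2}|\nabla_\omega u|^2-\mu r^p|u'|^2\bigr)\\
  &\qquad+(\mu r^p)'|u'|^2+\lambda(2-p)r^{p-3}|\nabla_\omega u|^2.
\end{align*}
Let $p\geq2\alpha$, and assume either that $\lambda=0$, or that $\lambda=1$ and $p<2$. Integrate over $\{\tau+r\leq L\}$. The boundary flux is nonnegative, so Cauchy--Schwarz and $L\to\infty$ give
\begin{equation}\label{Eqrp}
  \|u'\|_{p/2}\lesssim\|F\|_{p/2+1}.
\end{equation}

We claim that $\|\pa_r^jZ\psi\|_{\alpha-1+j}$ is controlled for all $j$ and $Z$; this gives \eqref{EqE}. Let $j=0$. If $Z$ contains $T$ or $\pa_r$, the claim follows from the first paragraph. If $Z=\Omega^J$, use \eqref{EqRad} and \eqref{Eqrp} with $\lambda=1$ and $p=2\alpha$, followed by Hardy's inequality $\|u\|_{\alpha-1}\lesssim\|u'\|_\alpha$.

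For $j\geq1$, read \eqref{EqRad} as $(2T-\mu\pa_r)\pa_r\psi=r\zeta f+\sum\cO(r^{-2})Z'\psi$, and apply $\pa_r^{j-1}Z$. Apart from derivatives of $r\zeta f$, the right side then consists of terms $\cO(r^{-2-i})\pa_r^{j-1-i}Z'\psi$ with $0\leq i\leq j-1$; these include the commutators with $\mu$. Their norms $\|\cdot\|_{\alpha+j}$ are controlled by induction. Now \eqref{Eqrp} with $\lambda=0$ and $p=2(\alpha+j-1)$ proves the claim.
\end{proof}

\begin{thebibliography}{AAG23b}

\bibitem[AAG18]{AAG} Y.~Angelopoulos, S.~Aretakis, and D.~Gajic. Late-time asymptotics for the wave equation on spherically symmetric, stationary spacetimes. \emph{Adv. Math.} 323 (2018).

\bibitem[AAG23a]{AAGKerr} Y.~Angelopoulos, S.~Aretakis, and D.~Gajic. Late-time tails and mode coupling of linear waves on Kerr spacetimes. \emph{Adv. Math.} 417 (2023).

\bibitem[AAG23b]{AAGRN} Y.~Angelopoulos, S.~Aretakis, and D.~Gajic. Price's law and precise late-time asymptotics for subextremal Reissner--Nordstr\"om black holes. \emph{Ann. Henri Poincar\'e} 24 (2023).

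\bibitem[DR10]{DR} M.~Dafermos and I.~Rodnianski. A new physical-space approach to decay for the wave equation with applications to black hole spacetimes. In \emph{XVIth International Congress on Mathematical Physics}, World Scientific, 2010.

\bibitem[DSS12]{DSS} R.~Donninger, W.~Schlag, and A.~Soffer. On pointwise decay of linear waves on a Schwarzschild black hole background. \emph{Comm. Math. Phys.} 309 (2012).

\bibitem[Dya15]{Dyatlov} S.~Dyatlov. Asymptotics of linear waves and resonances with applications to black holes. \emph{Comm. Math. Phys.} 335 (2015).

\bibitem[Gaj23]{Gajic} D.~Gajic. Late-time asymptotics for geometric wave equations with inverse-square potentials. \emph{J. Funct. Anal.} 285 (2023).

\bibitem[GK25]{GK} D.~Gajic and L.~Kehrberger. Linear and nonlinear late-time tails on dynamical black hole spacetimes via time integrals. arXiv:2511.23242.

\bibitem[Gau26]{Gautam} O.~Gautam. Late-time tails for linear waves on radially symmetric stationary spacetimes of two space dimensions. arXiv:2605.03220.

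\bibitem[HHV21]{HHV} D.~H\"afner, P.~Hintz, and A.~Vasy. Linear stability of slowly rotating Kerr black holes. \emph{Invent. Math.} 223 (2021).

\bibitem[Hin22]{Hintz} P.~Hintz. A sharp version of Price's law for wave decay on asymptotically flat spacetimes. \emph{Comm. Math. Phys.} 389 (2022). arXiv:2004.01664.

\bibitem[Lea86]{Leaver} E.~W. Leaver. Spectral decomposition of the perturbation response of the Schwarzschild geometry. \emph{Phys. Rev. D} 34 (1986).

\bibitem[LO24]{LO} J.~Luk and S.-J. Oh. Late time tail of waves on dynamic asymptotically flat spacetimes of odd space dimensions. arXiv:2404.02220.

\bibitem[MZ22]{MZS} S.~Ma and L.~Zhang. Price's law for spin fields on a Schwarzschild background. \emph{Ann. PDE} 8 (2022).

\bibitem[MZ23]{MZK} S.~Ma and L.~Zhang. Sharp decay for Teukolsky equation in Kerr spacetimes. \emph{Comm. Math. Phys.} 401 (2023).

\bibitem[McO79]{McOwen} R.~C. McOwen. The behavior of the Laplacian on weighted Sobolev spaces. \emph{Comm. Pure Appl. Math.} 32 (1979).

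\bibitem[MTT12]{MTT} J.~Metcalfe, D.~Tataru, and M.~Tohaneanu. Price's law on nonstationary space-times. \emph{Adv. Math.} 230 (2012).

\bibitem[Mil23]{Millet} P.~Millet. Optimal decay for solutions of the Teukolsky equation on the Kerr metric for the full subextremal range $|a|<M$. arXiv:2302.06946.

\bibitem[Mos16]{Moschidis} G.~Moschidis. The $r^p$-weighted energy method of Dafermos and Rodnianski in general asymptotically flat spacetimes and applications. \emph{Ann. PDE} 2 (2016).

\bibitem[Pri72]{Price} R.~H. Price. Nonspherical perturbations of relativistic gravitational collapse. I. Scalar and gravitational perturbations. \emph{Phys. Rev. D} 5 (1972).

\bibitem[SR15]{SR} Y.~Shlapentokh-Rothman. Quantitative mode stability for the wave equation on the Kerr spacetime. \emph{Ann. Henri Poincar\'e} 16 (2015).

\bibitem[Tat13]{Tataru} D.~Tataru. Local decay of waves on asymptotically flat stationary space-times. \emph{Amer. J. Math.} 135 (2013).

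\bibitem[Vas13]{VasyKdS} A.~Vasy. Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces (with an appendix by S.~Dyatlov). \emph{Invent. Math.} 194 (2013).

\bibitem[Vas21a]{VasyLAP} A.~Vasy. Limiting absorption principle on Riemannian scattering (asymptotically conic) spaces, a Lagrangian approach. \emph{Comm. Partial Differential Equations} 46 (2021). arXiv:1905.12587.

\bibitem[Vas21b]{VasyLow} A.~Vasy. Resolvent near zero energy on Riemannian scattering (asymptotically conic) spaces, a Lagrangian approach. \emph{Comm. Partial Differential Equations} 46 (2021). arXiv:1905.12809.

\bibitem[Whi89]{Whiting} B.~F. Whiting. Mode stability of the Kerr black hole. \emph{J. Math. Phys.} 30 (1989).

\end{thebibliography}

\end{document}
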